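# Optimal Degrees and Base Point Counts for Interpolation-Based QR Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cescato and Bölcskei showed that the QR factors of a $P\times M$ Laurent polynomial matrix of degree $V$ can be rescaled into Laurent polynomial matrices of degree $2MV$, and hence interpolated from $2MV+1$ base points. They asked whether the degree and the number of base points can be lowered. We answer both questions. For almost every matrix, an explicit entrywise recursion recovers the factors from $V+1$ base points. This number is optimal and independent of the matrix size. The lowest degree attainable by rescaling is $(2M-1)V$ for $P>M$ and $(2M-2)V$ for $P=M\ge2$. Mixing $m\le M/2$ columns at a time lowers the generic degree to $\lceil 2MV/m\rceil-V$, which is optimal for $P\ge2M$ and asymptotically optimal for all $P\ge M$ when $m=o(M)$. Finally, for every matrix, of any rank, QR factors at $N$ OFDM tones can be computed in $PM^2V+PMN$ operations, up to logarithmic factors.

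## 1. Introduction and Outline

Successive cancelation detectors and sphere decoders for multiple-input multiple-output (MIMO) systems with orthogonal frequency-division multiplexing (OFDM) need a QR decomposition of the channel matrix at every tone. These matrices are samples of a single $P\times M$ polynomial matrix, whose degree $V$ is much smaller than the number of tones.

Cescato and Bölcskei [1, 2] exploited this structure by constructing a mapping $\mathcal M$ that turns the QR factors into Laurent polynomial (LP) matrices of maximum degree $2MV$. Their algorithms perform QR decompositions at $2MV+1$ base points and interpolate to the other tones. The base points cost $\Theta(PM^3V)$ operations, and for large arrays they outnumber the tones. Two questions are left open in [1]: whether another mapping has lower degree, and whether the orthogonality of the columns of $Q$ can be used to reduce the number of base points.

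Related work treats detection ordering [3], hardware architectures [4], and approximate polynomial QR factors [5, 6]. We know of no exact interpolation scheme that improves on the degree or the base point count of [1, 2].

**Contributions.**

- We show that, generically, the $k$th mapped column and row are determined by their predecessors together with polynomials of degrees $V$ and $2V$, whatever the value of $k$. This reduces the number of base points from $2MV+1$ to the optimal $V+1$ (Theorem 6).
- We determine the lowest degree attainable by rescaling. We also construct mappings that divide the degree by $m$ and can be inverted at every point in $O(mPM)$ operations, and we prove lower bounds that match exactly or asymptotically (Theorem 7).
- We compute the mapped factors of every LP matrix in $\tilde O(PM^2V)$ operations, which is nearly linear in their size (Theorem 8).

Several tools come from exact linear algebra. The determinantal identity behind Theorem 6 is the one used in Bareiss elimination [7]. The idea of exploiting the low rank of an adjugate modulo its determinant appears in Storjohann's inversion algorithm [8]. Theorem 7 uses minimal bases [11, 12]. Our algorithm for nongeneric matrices adapts the splitting scheme developed for matrix inversion by Jeannerod and Villard [9] and by Zhou, Labahn, and Storjohann [10].

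**Outline of the paper.** Section 2 collects preliminaries, and Section 3 states the problem. Section 4 contains the two main theorems. The algorithms are formulated in Section 5 and analyzed in Section 6. Section 7 covers regularized QR decomposition, and Section 8 concludes.

## 2. Mathematical Preliminaries

### 2.1 Notation

Throughout, $P\ge M\ge2$ and $V\ge1$. We write $\mathcal U$ for the unit circle and $[k]=\{1,\dots,k\}$. The submatrix of $X$ with rows $I$ and columns $J$ is $X_{I,J}$, and a colon selects all indices. The remainder of $f$ on division by $g$ is $\operatorname{rem}(f,g)$, taken entrywise for vectors. The symbol $\tilde O$ hides logarithmic factors.

We use the variable $z=s^{-1}$, where $s$ is the variable of [1]. The notation $A\sim(V_1,V_2)$ means $A(z)=\sum_{v=-V_1}^{V_2}A_vz^v$, and $V=V_1+V_2$ is called the maximum degree. Multiplying $A$ by $z^{V_1}$ multiplies $Q$ by $z^{V_1}$ and leaves $R$ unchanged. We therefore take $V_1=0$ and set

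$$A(z)=\sum_{v=0}^VA_vz^v,\qquad B(z)=\sum_{v=0}^VA_v^Hz^{V-v},\qquad G=BA.$$

On $\mathcal U$ we have $B=z^VA^H$. "Almost every $A$" refers to Lebesgue measure on the coefficients.

### 2.2 QR Decomposition and the Mapping $\mathcal M$

As in [1], $A=QR$ is a QR decomposition if the nonzero columns of the $P\times M$ matrix $Q$ are orthonormal and $R=Q^HA$ is upper triangular with nonnegative diagonal. Let $\mathbf a_k$ and $\mathbf q_k$ be the columns of $A$ and $Q$, and let $\mathbf r_k^T$ be the rows of $R$. The mapping $\mathcal M:(Q,R)\mapsto(\tilde Q,\tilde R)$ is given by $\Delta_0=1$ and

$$\Delta_k=\Delta_{k-1}R_{k,k}^2,\qquad \tilde{\mathbf q}_k=\Delta_{k-1}R_{k,k}\mathbf q_k,\qquad \tilde{\mathbf r}_k=\Delta_{k-1}R_{k,k}\mathbf r_k .$$

Put $\delta_k=z^{kV}\Delta_k$, $\mathbf x_k=z^{(k-1)V}\tilde{\mathbf q}_k$, and $\rho_{k,j}=z^{kV}\tilde R_{k,j}$. Then $\rho_{k,k}=\delta_k$, and on $\mathcal U$

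$$\mathbf x_k=\delta_{k-1}\,R_{k,k}\mathbf q_k,\qquad \rho_{k,j}=\delta_{k-1}\,z^VR_{k,k}R_{k,j}.\tag{1}$$

In this notation, the main theorem of [1] and the formulas established in its proof read as follows.

**Theorem 1** ([1, Section 4]). *For $p\in[P]$ and $k\le j\le M$,*

$$[\mathbf x_k]_p=\det\begin{bmatrix}G_{[k-1],[k]}\\ A_{p,[k]}\end{bmatrix},\qquad \rho_{k,j}=\det G_{[k],[k-1]\cup\{j\}}.\tag{2}$$

*In particular, these are polynomials of degrees at most $(2k-1)V$ and $2kV$, respectively.*

### 2.3 Minimal Bases

A *minimal basis* of a subspace of $\mathbb C(z)^n$ is a polynomial basis whose sum of degrees is smallest. We use four known facts.

**(F1)** [11] A minimal basis has full column rank at every $z\in\mathbb C$. Its largest degree is at most that of any other polynomial basis. If $F$ has $a$ rows and degree at most $d$, a minimal basis of $\ker F$ has degree sum at most $ad$.

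**(F2)** [12, Sections 3–5] Let $0<a<b$. Outside the zero set of a nonzero polynomial in its coefficients, an $a\times b$ matrix of degree at most $d$ has rank $a$, and its kernel has a polynomial basis of degree at most $\lceil ad/(b-a)\rceil$.

**(F3)** [13, Theorems 3.4, 3.7, 4.1] Let $Y$ be a $p\times n$ polynomial matrix of full column rank whose column degrees sum to at most $\xi$, where $\xi\ge n$. Let $F$ consist of between $n/3$ and $n$ rows of $Y$. In $\tilde O(pn\xi)$ operations one can compute a polynomial basis $K$ of $\ker F$ and the product $YK$, such that the column degrees of $YK$ sum to at most $\xi$.

To obtain this form of the cited results, take the column degrees of $Y$ as the shift and multiply $n$ rows at a time; see also [14, Theorems 2.1, 2.5].

**(F4)** [15] The column rank profile of $A$, that is, the set of $j$ with $\mathbf a_j\notin\operatorname{span}_{\mathbb C(z)}(\mathbf a_1,\dots,\mathbf a_{j-1})$, can be computed in $\tilde O(PM^2V)$ operations.

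## 3. Problem Statement

Consider a MIMO-OFDM system with $M$ transmit antennas, $P$ receive antennas, and channel order $V$. The receiver needs QR factors of $A(z_n)$ at the tones $z_n=e^{-2\pi\mathrm in/N}$, $0\le n<N$. We assume $N\ge2V+1$.

Both questions of [1] require a restriction on the reconstruction procedure. The mapping $(Q,R)\mapsto QR$ has degree $V$ and needs only $V+1$ base points, but inverting it costs a full QR decomposition per tone.

For the number of base points, we therefore ask for reconstruction at a cost nearly linear in the size of $(\tilde Q,\tilde R)$, as is the case for FFT interpolation. For the degree, we limit the number of interpolated vectors that may be combined into one column of $Q$ or one row of $R$.

**Definition 2.** Let $A$ have rank $M$ over $\mathbb C(z)$. We denote by $D_m(A)$ the least $D$ with the following property. For each of the vectors $\mathbf q_k$ and $\mathbf r_k$, there are $m$ LP vectors of maximum degree at most $D$ whose span contains that vector at all but finitely many points of $\mathcal U$.

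The LP vectors and the combining coefficients may depend on $A$ in any way. The case $m=1$ covers every rescaling of the columns of $Q$ and the rows of $R$. Theorem 1 gives $D_1(A)\le2MV$.

## 4. QR Decomposition through Interpolation

### 4.1 Additional Properties of the Mapped Factors

Let $\rho^\#_{k,j}=\det G_{[k-1]\cup\{j\},[k]}$. Since $z^{-V}G$ is Hermitian on $\mathcal U$, we have $\rho^\#_{k,j}=z^{2kV}\overline{\rho_{k,j}}$ there. Thus $\rho^\#_{k,j}$ is obtained by reversing and conjugating the coefficients of $\rho_{k,j}$.

**Proposition 3.** *For every $A$ and $2\le k\le j\le M$,*

$$\delta_{k-2}\,\mathbf x_k\equiv-\rho_{k-1,k}\,\mathbf x_{k-1},\qquad \delta_{k-2}\,\rho_{k,j}\equiv-\rho^\#_{k-1,k}\,\rho_{k-1,j}\pmod{\delta_{k-1}}.\tag{3}$$

*Proof.* Let $X$ be a $k\times k$ matrix, and let $X(i|l)$ be the minor obtained by deleting row $i$ and column $l$. Sylvester's identity [7] gives

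$$\det X\cdot\det X_{[k-2],[k-2]}=X(k|k)\,X(k-1|k-1)-X(k|k-1)\,X(k-1|k).$$

For both matrices in (2), $\det X_{[k-2],[k-2]}=\delta_{k-2}$ and $X(k|k)=\delta_{k-1}$. The last product equals $\rho_{k-1,k}[\mathbf x_{k-1}]_p$ for the first matrix and $\rho_{k-1,j}\,\rho^\#_{k-1,k}$ for the second. ∎

The identity for $\mathbf x_k$ is the orthogonalization against $\mathbf q_{k-1}$ with denominators cleared. It lets the zeros of $\delta_{k-1}$ act as additional base points, at which column $k$ is known from column $k-1$. The following condition makes all $2(k-1)V$ zeros usable.

**Definition 4.** $A$ is *regular* if $\deg\delta_k=2kV$ and $\gcd(\delta_k,\delta_{k+1})=1$ for $1\le k<M$.

If $A$ is regular and $k<M$, then $\delta_k$ has no zero on $\mathcal U$. Indeed, at such a zero $\mathbf a_1,\dots,\mathbf a_k$ would be dependent, so $\delta_{k+1}$ would vanish too. Also $\delta_M\not\equiv0$, so $A$ has rank $M$ over $\mathbb C(z)$.

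**Proposition 5.** *The regular matrices form an open set. Almost every $A$ has the following properties.*

1. *$A$ is regular, and $\gcd(\delta_k,\rho_{k,k+1})=1$ for $k<M$.*
2. *For $k\le\min(M,P-1)$, the entry $[\mathbf x_k]_{k+1}$ has degree $(2k-1)V$ and is coprime to $[\mathbf x_k]_k$.*
3. *For $k\le\min(M,P-1)$, the left kernel of $A_{:,[k]}$ has a polynomial basis of degree at most $\lceil kV/(P-k)\rceil$.*
4. *For $0<a<b\le M$, the kernel of $G_{[a],[b]}$ has a polynomial basis of degree at most $\lceil2aV/(b-a)\rceil$.*

*Proof.* Treat $A$ and $B$ as independent matrices of degree at most $V$, and take (2) as a definition. A nonzero polynomial in their coefficients remains a nonzero function when the coefficients of $B$ are set to the conjugates prescribed in Section 2.1. It then vanishes only on a null set. It suffices to guarantee each property by the nonvanishing of such a polynomial.

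Properties 1 and 2 consist of conditions of the form "$f$ attains its degree bound and is coprime to $g$". Each is equivalent to the nonvanishing of a leading coefficient times a Sylvester resultant. This proves openness, and it remains to exhibit one pair $(A,B)$ satisfying the conditions.

Put $t=z^V$, $\mathbf a_k=\mathbf e_k+t\mathbf e_{k+1}$, and $B=A^T$, where the $\mathbf e_k$ are the unit vectors and $\mathbf e_{P+1}=0$. Then $G$ is tridiagonal, with off-diagonal entries $t$ and $G_{k,k}=1+t^2$ for $k<P$. Expanding the determinants gives, for $k<P$,

$$\delta_k=1+t^2\delta_{k-1},\qquad [\mathbf x_k]_k=1,\qquad[\mathbf x_k]_{k+1}=t\delta_{k-1}.$$

Moreover, $\rho_{k,k+1}=t\delta_{k-1}$ for $k<M$, and $\delta_M=1$ if $M=P$. All the conditions follow.

Property 3 is (F2) applied to $A_{:,[k]}^T$.

For Property 4, the differential of $(A,B)\mapsto BA$ at $A=[I_M\ 0]^T$, $B=z^V[I_M\ 0]$ is

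$$(\dot A,\dot B)\mapsto\dot B_{:,[M]}+z^V\dot A_{[M],:}.$$

This is onto the $M\times M$ matrices of degree at most $2V$, so the image of the map contains an open set. The polynomial supplied by (F2) for $G_{[a],[b]}$ therefore pulls back to a nonzero polynomial in $(A,B)$. ∎

### 4.2 Interpolation from $V+1$ Base Points

Let $\mathcal B\subset\mathcal B'\subset\mathcal U$ be any sets of $V+1$ and $2V+1$ points. Let $Z$ and $Z'$ be the monic polynomials with these points as simple zeros. Define $\mathbf u_k$, of degree at most $V$, and $w_{k,j}$, of degree at most $2V$, by the interpolation conditions

$$\mathbf u_k=R_{k,k}\mathbf q_k\ \text{ on }\mathcal B,\qquad w_{k,j}=z^VR_{k,k}R_{k,j}\ \text{ on }\mathcal B'.\tag{4}$$

**Theorem 6.** *Let $A$ be regular.*

1. *We have $\mathbf x_1=\mathbf u_1$ and $\rho_{1,j}=w_{1,j}$. For $2\le k\le j\le M$,*

$$\mathbf x_k=\delta_{k-1}\mathbf u_k+Z\operatorname{rem}(\mu_k\mathbf x_{k-1},\delta_{k-1}),\tag{5}$$

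$$\rho_{k,j}=\delta_{k-1}w_{k,j}+Z'\operatorname{rem}(\nu_k\rho_{k-1,j},\delta_{k-1}),\tag{6}$$

   *where the scalar polynomials $\mu_k,\nu_k$ are defined modulo $\delta_{k-1}$ by*

$$\mu_k\equiv-\rho_{k-1,k}\,(Z\delta_{k-2})^{-1},\qquad\nu_k\equiv-\rho^\#_{k-1,k}\,(Z'\delta_{k-2})^{-1}.$$

2. *These recursions recover $\tilde Q$ and $\tilde R$ from the QR factors at the $V+1$ points of $\mathcal B$. They also recover $\tilde R$ from the samples of $R$ alone at the $2V+1$ points of $\mathcal B'$.*

3. *For almost every $A$, neither count can be lowered by any reconstruction method valid for regular matrices.*

The polynomials interpolated in Theorem 1 have degrees $(2k-1)V$ and $2kV$, whereas those in (4) have degrees $V$ and $2V$. Apart from scalar polynomials shared by all entries, each entry in (5) and (6) uses only its own samples and one earlier entry. No zeros have to be computed.

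### 4.3 Proof of Theorem 6

Step 1 proves the recursions, Step 2 identifies the samples they need, and Step 3 proves optimality.

**Step 1.** The case $k=1$ follows from (1) and Theorem 1. Let $k\ge2$. By regularity, $\delta_{k-2}$, $Z$, and $Z'$ are coprime to $\delta_{k-1}$. Hence $\mu_k$ and $\nu_k$ exist.

By (1) and (4), the vector $\mathbf x_k-\delta_{k-1}\mathbf u_k$ vanishes on $\mathcal B$. Its degree is at most $(2k-1)V$. It therefore equals $Z\mathbf h$ for a polynomial vector $\mathbf h$ with

$$\deg\mathbf h\le(2k-1)V-(V+1)<2(k-1)V=\deg\delta_{k-1}.$$

By (3), $Z\delta_{k-2}\mathbf h\equiv-\rho_{k-1,k}\mathbf x_{k-1}$, that is, $\mathbf h\equiv\mu_k\mathbf x_{k-1}$ modulo $\delta_{k-1}$. The degree bound identifies $\mathbf h$ as the remainder, which proves (5).

In the same way, $\rho_{k,j}-\delta_{k-1}w_{k,j}=Z'h$ with $\deg h\le2kV-(2V+1)<\deg\delta_{k-1}$. The second congruence in (3) gives $h\equiv\nu_k\rho_{k-1,j}$, which proves (6).

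**Step 2.** Recursion (6) involves only samples of $R$, and it produces $\delta_k=\rho_{k,k}$ for the next iteration. This proves the second claim of Part 2.

Now suppose that $Q$ and $R$ are known on $\mathcal B$ only. Interpolating $A=QR$ gives $A$ on $\mathcal B'$. Iteration $k$ first obtains $\mathbf x_k$ from (5), which does not involve $w_{k,j}$. By (1) and $R=Q^HA$, the missing samples are

$$w_{k,j}(z)=z^V\left(\frac{\mathbf x_k(z)}{\delta_{k-1}(z)}\right)^{H}\mathbf a_j(z),\qquad z\in\mathcal B'\setminus\mathcal B.\tag{7}$$

Then (6) applies.

**Step 3.** Given at most $V$ points, choose a nonzero $P\times M$ polynomial matrix $E$ of degree at most $V$ that vanishes at all of them. For small $\varepsilon>0$, the matrix $A+\varepsilon E$ is regular. It differs from $A$ but has the same QR factors at the given points.

For the second count, let $\mathcal H$ be the real vector space of $M\times M$ LP matrices $\sim(V,V)$ that are Hermitian on $\mathcal U$. At $A=[I_M\ 0]^T$, the map $A\mapsto A^HA$ has differential $\dot A\mapsto\dot A_{[M],:}+(\dot A_{[M],:})^H$, which is onto $\mathcal H$. Some maximal minor of the Jacobian is thus a nonzero polynomial, so the map is a submersion at almost every $A$.

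Given at most $2V$ points, there is a nonzero real-valued $\tau\sim(V,V)$ vanishing at all of them, because the real-valued LPs $\sim(V,V)$ form a real space of dimension $2V+1$. By the submersion property and openness, for small $\varepsilon>0$ there is a regular $A'$ with

$$A'^HA'=A^HA+\varepsilon\tau I_M.$$

For a regular matrix, (1) and (2) show that $R(z)$ is determined by $A^H(z)A(z)$. Hence the triangular factors $R'$ and $R$ agree at the given points, although $R'^HR'\ne R^HR$. ∎

Some hypothesis is needed for (5). Take $\mathbf a_1=(1+z,1,0)^T$, $\mathbf a_2=\mathbf e_3$, and $\mathbf a_3=\mathbf e_1$. Then $[\mathbf x_2]_1=0$, while $[\mathbf x_3]_1/\delta_2=1/(1+|1+z|^2)$ is not a polynomial. Thus (5) fails for every choice of $\mu_3$. Section 5 treats nonregular matrices by a different method, still from $V+1$ samples.

### 4.4 Mappings of Lowest Degree

Let $A$ have rank $M$ over $\mathbb C(z)$, so that no $\delta_k$ vanishes identically. For $0\le a<b\le M$, define

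$$\mathcal C_{a,b}=\{\mathbf c\in\mathbb C(z)^M:\ c_j=0\text{ for }j>b,\ \ [G\mathbf c]_i=0\text{ for }i\le a\}.\tag{8}$$

This space has dimension $b-a$, and so does $\mathcal W_{a,b}=A\,\mathcal C_{a,b}$.

Partition $[M]$ into consecutive blocks $I=\{a+1,\dots,b\}$ of length $m$, allowing the first block to be shorter. For each block, the mapping $\mathcal M_m$ delivers a minimal basis $\hat Q_I$ of $\mathcal W_{a,b}$ and the matrix $\hat R_I=\hat Q_I^HA$. For the last block, it delivers $A_{:,I}$ in place of $\hat R_I$. Unlike $\mathcal M$, this mapping depends on the whole function $A$. Its inverse, however, acts on one point at a time.

**Theorem 7.** *Let $1\le m\le M/2$, and let $A$ have rank $M$ over $\mathbb C(z)$.*

1. *The column degrees of $\hat Q_I$ sum to at most $(a+b)V$, and to at most $aV$ if $b=P$.*
2. *At every $z\in\mathcal U$, including points where $A(z)$ is rank-deficient, QR factors of $A(z)$ can be computed from the values at $z$ of the output of $\mathcal M_m$ in $O(mPM)$ operations.*
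3. *The output of $\mathcal M_1$ has maximum degree at most*

$$D^*=\begin{cases}(2M-1)V,&P>M,\\(2M-2)V,&P=M,\end{cases}$$

   *and $D_1(A)=D^*$ for almost every $A$.*

4. *For almost every $A$, the output of $\mathcal M_m$ has maximum degree at most $\lceil2MV/m\rceil-V$, and*

$$\frac{(2M-2\sqrt{2mM}-3)V}{m}\ \le\ D_m(A)\ \le\ \left\lceil\frac{2MV}{m}\right\rceil-V.$$

   *The upper bound is an equality if $P\ge2M$.*

Thus $\mathcal M$ does not have the lowest degree, but rescaling alone can save only $V$ or $2V$. For $2\times2$ matrices this halves the degree.

At points of full rank, the degree $D^*$ can also be reached by a pointwise modification of $\mathcal M$, suitable for Algorithm II of [1]:

- If $P>M$, omit $\Delta_M$ and recover it from $\|\tilde{\mathbf q}_M\|^2=\Delta_{M-1}\Delta_M$.
- If $P=M$, replace $\Delta_M$ and $\tilde{\mathbf q}_M$ by $\det A$ and the last row of $\operatorname{adj}A$, of degrees at most $MV$ and $(M-1)V$. This row equals $(\det A/R_{M,M})\,\mathbf q_M^H$. Its norm gives $R_{M,M}$, and $\mathbf q_M$ follows.

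### 4.5 Proof of Theorem 7

Step 1 bounds the degrees and Step 2 constructs the inverse mapping. Step 3 proves a lower bound for a single column, which Step 4 specializes.

**Step 1.** The space $\mathcal C_{a,b}$ is the kernel of $G_{[a],[b]}$, padded with zeros. By (F1), it has a polynomial basis of degree sum at most $2aV$. Multiplication by $A$ gives a basis of $\mathcal W_{a,b}$ of degree sum at most $2aV+(b-a)V=(a+b)V$. If $b=P$, then $A$ is square and $\mathcal W_{a,b}=\ker B_{[a],:}$, so (F1) gives the bound $aV$. This proves Part 1.

A column of $\hat Q_I$ of degree $d$ yields a row of $\hat R_I$ that is $\sim(d,V)$. For $m=1$, column $k$ therefore has degree at most $(2k-1)V$, and row $k<M$ has maximum degree at most $2kV$. If $P=M$, the last column has degree at most $(M-1)V$. This gives the bound $D^*$.

For general $m$, assume Property 4 of Proposition 5. If $a>0$, then (F1) gives

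$$\deg\hat Q_I\le V+\lceil2aV/m\rceil=\lceil2bV/m\rceil-V.$$

Hence $\hat R_I$ has maximum degree at most $\lceil2bV/m\rceil$, and it is delivered only when $b\le M-m$. For the first block, the two degrees are at most $V$ and $2V$. All these numbers are at most $\lceil2MV/m\rceil-V$.

**Step 2.** By (8), $B_{[a],:}\hat Q_I=0$, so $\hat Q_I^H\mathbf a_j=0$ on $\mathcal U$ for $j\le a$. The columns of any earlier block $\hat Q_{I'}$ are rational combinations of $\mathbf a_1,\dots,\mathbf a_a$. Hence $\hat Q_I^H\hat Q_{I'}=0$ outside a finite set, and on all of $\mathcal U$ by continuity.

By (F1), each block has full column rank at every point. The concatenation $\hat Q$ of the blocks thus has rank $M$ throughout $\mathcal U$. Since $[\hat Q\ A]$ has rank $M$ over $\mathbb C(z)$, the range of $\hat Q(z)$ contains that of $A(z)$ for every $z\in\mathcal U$.

Fix $z$ and compute the QR decompositions $\hat Q_I=U_IT_I$. For the last block, form $\hat R_I=[\,0\ \ \hat Q_I^HA_{:,I}\,]$. The concatenation $U$ of the $U_I$ has orthonormal columns, and $A=UU^HA$. The matrix $U^HA$ is block upper triangular, with block rows $T_I^{-H}\hat R_I$.

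For each diagonal block of $U^HA$, compute a QR decomposition with a unitary factor $\Theta_I$. Then

$$Q_{:,I}=\hat Q_IT_I^{-1}\Theta_I,\qquad R_{I,:}=\Theta_I^HT_I^{-H}\hat R_I\tag{9}$$

define QR factors of $A(z)$. Each block costs $O(Pm^2)$ operations, which proves Part 2.

By (9), each column of $Q$, and each row of $R$ outside the last block, is a combination of at most $m$ delivered vectors. The rows in the last block are combinations of $m$ constant unit vectors. The degree bounds of Step 1 are therefore upper bounds on $D_m(A)$.

**Step 3.** Let $A$ satisfy Proposition 5. Put $D=D_m(A)$, fix $k\le\min(M,P-1)$, and let $\lambda_k=\max\{V,\lceil kV/(P-k)\rceil\}$. We claim that

$$mD\ge(2k-1)V-(m-1)\lambda_k.\tag{10}$$

Take the $m$ LP vectors that Definition 2 provides for $\mathbf q_k$, and multiply them by powers of $z$ to obtain polynomial vectors of degree at most $D$. Let $X$ consist of a maximal subset that is independent over $\mathbb C(z)$, of size $m'\le m$. The minors of order $m'+1$ of $[X\ \mathbf x_k]$ vanish at infinitely many points, hence identically. So $\mathbf x_k$ lies in the column span of $X$ over $\mathbb C(z)$.

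Form $F$ by stacking $B_{[k-1],:}$ on the left kernel basis from Property 3. Then $\deg F\le\lambda_k$, and $\ker F=\mathcal W_{k-1,k}$ is the line spanned by $\mathbf x_k$. Consequently $FX$ has rank $m'-1$.

Cramer's rule, applied to $m'-1$ independent rows of $FX$, gives a nonzero polynomial vector $\mathbf c\in\ker FX$ of degree at most $(m'-1)(D+\lambda_k)$. Then $X\mathbf c$ is a nonzero polynomial vector proportional to $\mathbf x_k$. By Property 2, the entries of $\mathbf x_k$ are coprime, so the factor of proportionality is a polynomial. Hence

$$(2k-1)V=\deg\mathbf x_k\le\deg X\mathbf c\le D+(m-1)(D+\lambda_k),$$

which is (10).

**Step 4.** If $m=1$ and $P>M$, take $k=M$ in (10) to get $D\ge(2M-1)V$.

If $m=1$ and $P=M$, consider $\mathbf r_{M-1}^T$, which is proportional to $(0,\dots,0,\delta_{M-1},\rho_{M-1,M})$. By Property 1, this vector has coprime entries and degree $(2M-2)V$. Every nonzero polynomial vector proportional to it has at least that degree. This completes Part 3.

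If $P\ge2M$, then $\lambda_M=V$, and (10) gives $D\ge2MV/m-V$. As $D$ is an integer, it equals the upper bound.

For general $P$, let $j=\lceil\sqrt{mM/2}\,\rceil$ and $k=M-j$. Then $1\le j\le\lceil M/2\rceil<M$ and

$$\lambda_k\le\max\{V,\lceil MV/j\rceil-V\}\le MV/j.$$

Hence (10) gives $mD\ge(2M-2j-1-mM/j)V\ge(2M-2\sqrt{2mM}-3)V$. ∎

## 5. Application to MIMO-OFDM

Let $\zeta=z_{\lfloor N/(2V+1)\rfloor}$, and choose the sets of tones $\mathcal B'=\{\zeta^i:0\le i\le2V\}$ and $\mathcal B=\{\zeta^{2i}:0\le i\le V\}$. Theorem 6 yields the following algorithm. By Proposition 5, it applies with probability one whenever the channel taps have a joint density.

> **Algorithm A: Regular matrices**
>
> 1. Compute QR factors of $A$ on $\mathcal B$, and interpolate $A$ to $\mathcal B'$.
> 2. For $k=1,\dots,M$, interpolate $\mathbf u_k$ and obtain $\mathbf x_k$ from Theorem 6. Then complete the samples of $w_{k,j}$ by (7), interpolate, and obtain $\rho_{k,j}$ for $j\ge k$.
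> 3. Evaluate $\tilde Q$ and $\tilde R$ at all tones, and divide $\tilde{\mathbf q}_k$ and $\tilde{\mathbf r}_k$ by $\sqrt{\Delta_{k-1}\Delta_k}$. Where $\Delta_M=0$, set $\mathbf q_M=0$ and $\mathbf r_M=0$ instead.

For arbitrary $A$, we compute the mapping $\mathcal M_1$ by repeatedly halving the spaces (8).

> **Algorithm B: Arbitrary matrices**
>
> 1. Interpolate the coefficients of $A$ from $\mathcal B$, and compute its column rank profile $J=\{j_1<\dots<j_r\}$. If $r=0$, return zero factors. Otherwise put $A'=A_{:,J}$, and let $Y_{0,r}$ be the stack of $I_r$, $A'$, and $BA'$.
> 2. Recursively split each $Y_{a,b}$ with $b-a>1$ at $h=\lfloor(a+b)/2\rfloor$. Let $F_1$ be rows $h+1,\dots,b$ of its top part, and let $F_2$ be rows $j_{a+1},\dots,j_h$ of its bottom part. Use (F3) to compute bases $K_i$ of $\ker F_i$, and set $Y_{a,h}=Y_{a,b}K_1$ and $Y_{h,b}=Y_{a,b}K_2$.
> 3. Each $Y_{i-1,i}$ is a stack of vectors $\mathbf c$, $A'\mathbf c$, and $BA'\mathbf c$. Divide the last two by the gcd of the entries of $A'\mathbf c$. Call the results $\hat{\mathbf q}_k$ and $B\hat{\mathbf q}_k$, where $k=j_i$.
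> 4. At each tone and for each $k\in J$, set $\mathbf q_k=\theta\hat{\mathbf q}_k/\|\hat{\mathbf q}_k\|$ and $\mathbf r_k^T=\bar\theta z^V(B\hat{\mathbf q}_k)^H/\|\hat{\mathbf q}_k\|$, with $|\theta|=1$ chosen so that $R_{k,k}\ge0$. For $k\notin J$, set $\mathbf q_k=0$ and $\mathbf r_k=0$.

## 6. Complexity Analysis

We count exact arithmetic operations, conjugations, square roots, and zero tests, and we use classical matrix multiplication. For polynomials of degree at most $n$, multiplication and division with remainder cost $O(n\log n)$, while gcds and modular inverses cost $O(n\log^2n)$ [16]. Evaluation and interpolation at $O(n)$ points in geometric progression cost $O(n\log n)$ [17].

**Theorem 8.** *For every $A$, of any rank, the coefficients of $\tilde Q$ and $\tilde R$ can be computed deterministically from the $V+1$ samples on $\mathcal B$ in $\tilde O(PM^2V)$ operations. QR factors at all $N$ tones can be computed in $\tilde O(PM^2V+PMN)$ operations. For regular $A$, Algorithm A uses*

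$$O\big(PM^2V\log(MV)+M^2V\log^2(MV)+PMN\log N\big)$$

*operations.*

*Proof.* We begin with Algorithm A. Step 1 costs $O(PM^2V+PMV\log(MV))$. Each of the $M$ iterations of Step 2 involves polynomials of degree $O(MV)$. It needs at most two modular inverses, and $O(P)$ multiplications, divisions, evaluations, and interpolations. Formula (7) adds $O(PMV)$ operations per iteration. In Step 3, we reduce each entry modulo $z^N-1$ and apply a fast Fourier transform. Summing gives the stated bound.

For Algorithm B, form the spaces (8) for $A'$. We claim that $Y_{a,b}=Y_{0,r}C$ for a polynomial basis $C$ of $\mathcal C_{a,b}$. This holds initially with $C=I_r$. It is preserved by Step 2, since

$$\mathcal C_{a,h}=\{\mathbf c\in\mathcal C_{a,b}:c_i=0,\ h<i\le b\},\qquad \mathcal C_{h,b}=\{\mathbf c\in\mathcal C_{a,b}:[BA'\mathbf c]_{j_i}=0,\ a<i\le h\}.$$

Hence $\hat{\mathbf q}_{j_i}$ is a minimal basis of the line $\mathcal W_{i-1,i}$.

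As in Step 2 of Section 4.5, these vectors are nonzero and mutually orthogonal at every point of $\mathcal U$. Each $\mathbf a_j$ is a rational combination of the $\mathbf a_l$ with $l\in J$ and $l\le j$. The same rank and continuity arguments show that $\mathbf a_j(z)$ lies in the span of the $\hat{\mathbf q}_k(z)$ and is orthogonal to those with $k>j$. Thus Step 4 returns QR factors at every tone.

Step 1 costs $\tilde O(PM^2V)$ by (F4). By (F3), every $Y_{a,b}$ has column degree sum at most $2MV$. It has at most $3P$ rows, so splitting it costs $\tilde O(P(b-a)MV)$. The lengths $b-a$ sum to at most $M$ on each of the $O(\log M)$ levels, so Step 2 costs $\tilde O(PM^2V)$. Step 3 performs $O(PM)$ gcds and divisions in degree at most $2MV$. Step 4 costs $O(PM^2V+PMN\log N)$.

It remains to obtain $\tilde Q$ and $\tilde R$. Suppose $[k]\subseteq J$, and let $\mathbf c$ be the top part of $Y_{k-1,k}$. Then $c_k\ne0$, because $\delta_{k-1}\not\equiv0$. At all but finitely many points of $\mathcal U$, the vector $A'\mathbf c/c_k$ is the Gram–Schmidt residual $R_{k,k}\mathbf q_k$. By (1),

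$$\mathbf x_k=\delta_{k-1}A'\mathbf c/c_k,\qquad B\mathbf x_k=\delta_{k-1}BA'\mathbf c/c_k.$$

By (2), $[B\mathbf x_k]_j=\rho^\#_{k,j}$ for $j\ge k$. We thus obtain $\mathbf x_k$ and all $\rho_{k,j}$, including $\delta_k$, successively at cost $\tilde O(PMV)$ per index. If $[k]\not\subseteq J$, then $\Delta_k\equiv0$, and $\tilde{\mathbf q}_k$ and $\tilde{\mathbf r}_k$ vanish. ∎

The dense representation of $\tilde Q$ has $P\sum_k((2k-1)V+1)>PM^2V$ coefficients, so the first bound is nearly linear in the output size. The second is nearly linear in the output size once $N\ge MV$. By comparison, Algorithms II and III of [1] spend $\Theta(PM^3V)$ operations on their base points, and per-tone decomposition costs $\Theta(PM^2N)$.

## 7. The MMSE Case

Minimum mean-square error (MMSE) detectors use the QR decomposition of $\bar A=[A^T\ \ \alpha I_M]^T$ for a fixed $\alpha>0$. This matrix has at most $2P$ rows, so Theorem 8 applies with the same bounds.

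Theorem 6 also applies for almost every $A$. Passing to $\bar A$ replaces $G$ by $G+\alpha^2z^VI_M$. Regularity is the nonvanishing of a product of leading coefficients and resultants, which is a homogeneous polynomial $f$ in the coefficients of $G$. As a polynomial in the coefficients of $(A,B)$, the expression $f(BA+\alpha^2z^VI_M)$ has top homogeneous part $f(BA)$. This is nonzero by the proof of Proposition 5. Hence $\bar A$ is regular for almost every $A$.

## 8. Conclusions and Outlook

The number of base points in interpolation-based QR decomposition need not grow with the number of antennas: $V+1$ are necessary and sufficient, at nearly linear reconstruction cost. Rescaling cannot lower the degree below $(2M-1)V$, or $(2M-2)V$ in the square case, whereas mixing $m$ columns divides it by about $m$.

Two questions remain open.

- For $m\ge2$ and $P<2M$, Theorem 7 determines $D_m$ only asymptotically, as $m/M\to0$. What is its exact value?
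- Our operation counts are asymptotic and assume exact arithmetic. Can the modular recursions (5) and (6) be implemented stably in fixed precision, and from what array size do they save circuit area?
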